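\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\bS{{\mathbb S}}
\def\bE{{\mathbb E}}
\def\bT{{\mathbb T}}
\def\Jones{{\mathbb J}}
\def\cC{{\mathcal C}}
\def\cO{{\mathcal O}}
\def\ps{{\mathsf p}}
\def\dif{\partial}
\def\HH{\mathrm{HH}}
\def\mH{\mathrm{H}}
\def\Hom{\mathrm{Hom}}
\def\Tor{\mathrm{Tor}}
\def\KR{\mathrm{KR}}
\def\rk{\operatorname{rk}}
\newcommand{\qbin}[2]{\genfrac[]{0pt}{}{#1}{#2}}

\title{Colored Jones homology at roots of unity of every order\\ and level--rank duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

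\begin{document}
\maketitle

\begin{abstract}
For every $n\geq 2$ we categorify the colored Jones polynomial, and more generally the $\mathfrak{gl}_N$ invariant colored by symmetric powers, at a primitive $2n$th root of unity. For $N\le n$ and colors less than $n$, the invariant lies in a triangulated category with Grothendieck group $\Z[q^{\pm1}]/\Phi_n(q^2)$. It is zero exactly when some color has quantum dimension zero, and it is isomorphic to the colored $\mathfrak{gl}_{n-N}$ Khovanov--Rozansky complex. This categorifies level--rank duality.

For arbitrary colors we obtain a finite-dimensional $p$-complex for each prime $p$ dividing $n$.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $\zeta$ be a primitive $2n$th root of unity. The Witten--Reshetikhin--Turaev invariant of a $3$-manifold is a weighted sum of colored Jones polynomials at $\zeta$, over the colors $0,\dots,n-2$. The sum stops there because the color $n-1$ has quantum dimension zero, and any link carrying it has invariant zero. The remaining values obey level--rank duality \cite{NRS}: they are also values of the $\mathfrak{gl}_{n-2}$ invariant colored by exterior powers. For the program of Crane and Frenkel \cite{CF} one would like a categorification that exists for every $n$ and lifts both facts.

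When $n=p$ is prime, Khovanov \cite{Kho} proposed the stable category of $p$-complexes as a target. Qi, Robert, Sussan and Wagner \cite{QRSW1} put a $p$-differential on the symmetric link homology of \cite{Cau,QRS,RW}, and obtained a finite-dimensional $p$-complex whose class is the colored Jones polynomial at $\zeta$. Their construction needs $n$ to be prime. It also does not see the truncation of colors: the unknot of color $p-1$ has $p$-dimensional slash cohomology \cite[Example 4.5]{QRSW1}.

Let $L$ be a nonempty oriented link with set of components $I$, colored by positive integers $a_c$. Write $\Jones_N(L)$ for its $U_q(\mathfrak{gl}_N)$ invariant with colors $\mathrm{Sym}^{a_c}$ and zero framings. Thus $\Jones_2(L)$ is the colored Jones polynomial, up to a power of $q$ given by the colors and linking numbers. In Section \ref{sec:back} we define triangulated categories $\cO_n(I)$, whose objects are complexes with finite-dimensional cohomology, with
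\[
K_0(\cO_n(I))\cong\Z[q^{\pm1}]/\Phi_n(q^2).
\]
For $n=p$ this is the ring $\mathbb O_p$ of \cite{QRSW1}.

\begin{thm*}[Theorem \ref{thm:main}]
Let $n\ge2$ and $1\le N\le n$, and let all colors of $L$ be less than $n$. There is a link invariant $\bS_{N,n}(L)\in\cO_n(I)$ with the following properties.
\begin{enumerate}
\item Its class is $\Jones_N(L)$.
\item It is isomorphic to the $\mathfrak{gl}_{n-N}$ Khovanov--Rozansky complex of $L$ with colors $\Lambda^{a_c}$.
\item It is zero if and only if some color has quantum dimension zero at $\zeta$, that is, some $a_c>n-N$.
\item It takes split unions to external tensor products.
\end{enumerate}
\end{thm*}

The mechanism is that the Cautis differential for $\mathfrak{gl}_N$ and the Rasmussen differential for $\mathfrak{gl}_{n-N}$ act on the same colored HOMFLYPT complex, and their anticommutator is the $n$th power sum. For $n=p$, Proposition \ref{prop:green} gives the duality and the vanishing in Khovanov's category, for a deformation of the $p$-differential of \cite{QRSW1}. A second theorem has no bound on the colors.

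\begin{thm*}[Theorem \ref{thm:allcolors}]
Let $N\ge1$ and let $p$ be a prime dividing $n$. For arbitrary colors there is a finite-dimensional bigraded $p$-complex, with differential of degree $2n/p$, which is an invariant of $L$ and whose slash cohomology has Euler characteristic $\Jones_N(L)$ modulo $\Phi_p(q^{2n/p})$. In particular it categorifies the value of $\Jones_N(L)$ at $\zeta$.
\end{thm*}

We apply the Cautis differential at one point of each component, whereas \cite{QRSW1} applies it on every strand of a braid. The change is necessary. In Section \ref{sec:hopf} we give two braids with the same framed closure whose slash cohomologies, as defined in \cite{QRSW1}, differ for all $p\ge5$. So \cite[Theorem 6.6]{QRSW1} needs a correction, which the case $N=2$, $n=p$ of the second theorem supplies (Remark \ref{rem:compare}). We prove invariance under the Markov moves from scratch.

\subsection{Earlier categorifications}

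As far as we know, all earlier $p$-differential link homologies require $n$ to be prime. The uncolored Jones polynomial is treated in \cite{QS1,QS2} and the uncolored $\mathfrak{gl}_N$ invariant in \cite{QRSW2}. The recent paper \cite{QRSW3} gives a functorial theory with tilting colors for odd $p$, which categorifies the colored Jones polynomial for colors less than $p$. These differentials descend from the Witt algebra action of Khovanov and Rozansky \cite{KR}, which we also use. See \cite{GR} for its analogue on colored $\mathfrak{gl}_N$ homology.

Laugwitz and Qi \cite{LQ} categorified all cyclotomic rings by means of Hopf algebras. Our categories are different. They are singularity categories, in the sense of Buchweitz \cite{Buc}, of the power sum that appears in Gepner's description of fusion rings \cite{Gep}. The two differentials are due to Cautis \cite{Cau} and Rasmussen \cite{Ras}. Module structures at base points of colored HOMFLYPT complexes are studied in \cite{HRW2}.

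\subsection{Perspectives and future work}

We do not prove functoriality under link cobordisms, and we do not construct a $3$-manifold invariant. The product in the first theorem is external, from $\cO_n(I)\times\cO_n(I')$ to $\cO_n(I\sqcup I')$. It would be useful to have a single monoidal target for composite $n$, and to lift the periodicity of the colored Jones polynomial in the colors.

\subsection{Outline}

Section \ref{sec:back} introduces the target categories. Section \ref{sec:soergel} constructs operators on the Hochschild homology of singular Soergel bimodules over $\Z$. Section \ref{sec:moves} follows these operators through the braid and Markov moves. The theorems are proved in Section \ref{sec:main}, and Section \ref{sec:hopf} treats the Hopf link.

\section{Background}\label{sec:back}

Variables have $q$-degree $2$. For an alphabet $X$ of size $a$ put $A_a=\Z[X]^{S_a}$ and $P_X(z)=\prod_{x\in X}(z-x)$. We write $e_j,h_j,\ps_j$ for the elementary, complete and power sum symmetric functions. Shifts in the quantum, cohomological and Hochschild degrees are written $q$, $t$ and $\alpha$.

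We use the acyclicity lemma of Peskine and Szpiro in this form: over a polynomial ring, a complex $F^0\to\dots\to F^a$ of finitely generated free modules whose cohomology is killed by a regular sequence of length $a$ is exact except at $F^a$.

\subsection{Cyclotomic categories}

Fix $n\ge2$ and a nonempty finite set $I$. Take alphabets $X_i$ of size $n-1$ for $i\in I$, and set
\[
W=\sum_{i\in I}\ps_n(X_i),\qquad Q_I=\big(\Q\otimes A_{n-1}^{\otimes I}\big)/(W).
\]

\begin{defn}
Consider the derived category of complexes of graded $Q_I$-modules with finite-dimensional total cohomology. The category $\cO_n(I)$ is its Verdier quotient by the perfect complexes that it contains.
\end{defn}

\begin{lem}\label{lem:nagata}
Let $Q'$ be obtained from $Q_I$ by setting some of the variables $e_j(X_i)$ to zero, keeping at least one $e_1(X_i)$. A complex of graded $Q'$-modules with finite-dimensional cohomology is perfect over $Q'$ if and only if it is perfect over $Q_I$.
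\end{lem}

\begin{proof}
The polynomial $W$ contains $e_1(X_i)^n$ and has no linear term. So the discarded variables form a regular sequence in $Q_I$ and are linearly independent modulo the square of the irrelevant ideal. In particular $Q'$ is perfect over $Q_I$, and we may replace the complex by a high syzygy module. Nagata's theorem \cite[Theorem 2.2.3]{Avr} says that for a regular element $x\in\mathfrak m\setminus\mathfrak m^2$ of a local ring $(R,\mathfrak m)$, a finite $R/x$-module has finite projective dimension over $R$ if and only if it does over $R/x$. Apply it to one variable at a time.
\end{proof}

The tensor product over $\Q$, followed by restriction along $Q_{I\sqcup I'}\to Q_I\otimes Q_{I'}$, induces
\[
\boxtimes\colon\cO_n(I)\times\cO_n(I')\to\cO_n(I\sqcup I').
\]
Indeed, every object is a finite extension of shifts of $\Q$, and $P\otimes\Q$ is perfect for perfect $P$ by Lemma \ref{lem:nagata}.

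\begin{prop}\label{prop:K0}
The graded Euler characteristic induces $K_0(\cO_n(I))\cong\Z[q^{\pm1}]/\Phi_n(q^2)$.
\end{prop}

\begin{proof}
Put $y=q^2$. The group is $\Z[q^{\pm1}]$ modulo the Euler characteristics of perfect complexes with finite-dimensional cohomology. Each of these is a multiple of the Hilbert series $(1-y^n)\prod_{j<n}(1-y^j)^{-|I|}$ of $Q_I$, so it is divisible by $\Phi_n(y)$.

For $0<a<n$, regard the cohomology ring $\Q\otimes A_a/(h_{n-a+1},\dots,h_n)$ of the Grassmannian as a quotient of one tensor factor. In $A_a$ we have $\ps_n=\sum_{j<a}(-1)^j(a-j)e_jh_{n-j}$, so $h_n$ may be replaced by $\ps_n$. This ring is therefore the quotient of $Q_I$ by a regular sequence, and it is perfect. Its Hilbert series is the Gaussian binomial
\[
\prod_{d\le n}\Phi_d(y)^{\lfloor n/d\rfloor-\lfloor a/d\rfloor-\lfloor (n-a)/d\rfloor}=\Phi_n(y)\,G_a(y).
\]
It remains to show that the $G_a$ generate the unit ideal. If not, they have a common zero of some multiplicative order $e$ in a finite field of some characteristic $p$. There $\Phi_d$ vanishes only for $d=ep^i$. If $e\ge n$, no $G_a$ vanishes. Otherwise let $a$ be the largest $ep^i<n$. Every $d=ep^i<n$ divides $a$ and so has exponent $0$ above. Hence $G_a$ does not vanish, a contradiction.
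\end{proof}

\subsection{Complexes with two differentials}\label{sec:two}

Let $B$ be a graded polynomial ring over a field, let $0\ne W\in B$ have degree $2n$, and put $Q=B/(W)$. Let $B[\epsilon]$ be the Koszul DG algebra with $d\epsilon=W$. The quasi-isomorphism $B[\epsilon]\to Q$ identifies their derived categories.

Let $C=\bigoplus_jC_j$ be a finite sum of bounded complexes $(C_j,d_t)$ of graded free $B$-modules. Suppose that $n=N+\ell$ and that we have $B$-linear maps $\iota\colon C_j\to C_{j-1}$ and $\omega\colon C_j\to C_{j+1}$, of $q$-degrees $2N-2$ and $2\ell+2$, which anticommute with $d_t$ and satisfy
\begin{equation}\label{eq:clifford}
\iota^2=\omega^2=0,\qquad \iota\omega+\omega\iota=W.
\end{equation}
We obtain two DG modules over $B[\epsilon]$, hence two objects of the derived category of $Q$:
\begin{align*}
\bS&=\Big(\bigoplus_j(t^{-1}q^{2N-2})^jC_j,\ d_t+\iota\Big),&&\epsilon\text{ acting by }\omega,\\
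\bE&=\Big(\bigoplus_j(tq^{-2\ell-2})^jC_j,\ d_t+\omega\Big),&&\epsilon\text{ acting by }\iota.
\end{align*}
We compare them by the construction of Shamash and Eisenbud \cite{Eis}. Grade $C$ as in $\bS$, let $u$ have degree $t^2q^{-2n}$, and set
\[
\bT=\bigoplus_{i\in\Z}\bigoplus_j u^i(C_j\otimes_BQ),\qquad\delta=d_t+\iota+u\omega .
\]
The terms with $i\le0$ form a quotient complex $\bT_{i\le0}$. So do the terms with $i-j\le i_0$, for any $i_0$.

\begin{lem}\label{lem:two}
\begin{enumerate}
\item In the derived category of $Q$ we have $\bT_{i\le0}\cong\bS$ and $\bT_{i-j\le i_0}\cong u^{i_0}\bE$.
\item For $i_0\ll0$ there are maps $\bS\to u^{i_0}\bE\leftarrow\bE$ whose cones are finite extensions of shifts of the complexes $(C_j\otimes_BQ,d_t)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y=\Lambda(\epsilon)\otimes C[u^{-1}]$, where $u$ kills $u^0$, with differential $\delta+W\dif_\epsilon-u\epsilon$. It is a DG module over $B[\epsilon]$. Recall that a complex $Y'\oplus Y''$ is acyclic if the component $Y'\to Y''$ of its differential is bijective.

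The kernel of $Y\to\bT_{i\le0}$ is $\epsilon C[u^{-1}]\oplus WC[u^{-1}]$, which is acyclic because of $W\dif_\epsilon$. The quotient of $Y$ by the subcomplex $u^0C$ is acyclic because of $u\epsilon$. The $B[\epsilon]$-linear chain map $Y\to\bS$ that is the identity on $u^0C$ and kills negative powers of $u$ is therefore a quasi-isomorphism. This proves the first isomorphism. The second follows by exchanging $\iota$ and $\omega$, since $u\omega$ preserves $i-j$ and $\iota$ raises it by one.

For $i_0\ll0$, both $\bT_{i\le0}$ and $\bT_{i-j\le0}$ surject onto $\bT_{i-j\le i_0}$. Each kernel involves finitely many pairs $(i,j)$. Filtering it by $2i-j$ gives (2).
\end{proof}

\section{MOY graphs, Soergel bimodules, and operators}\label{sec:soergel}

\subsection{Soergel bimodules}

For colors $a_1,\dots,a_r$ with sum $k$, let $A=A_{a_1}\otimes\dots\otimes A_{a_r}$, with alphabets $X_1,\dots,X_r$. Let $S=A_k\subset A$, and let $K$ be the fraction field of $S$. An upward MOY graph $\Gamma$ defines a ring $B_\Gamma$, generated by the symmetric functions on its edges subject to the vertex relations. It is an $(A',A)$-bimodule, where $A'$ belongs to the top and $A$ to the bottom. Its usual shift is $q^{-\frac12\sum ab}B_\Gamma$, the sum running over the vertices, with thin edges labeled $a$ and $b$.

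Here a \emph{Soergel bimodule} is a finite sum of shifts of bimodules $B_\Gamma$. These are finitely generated and free on each side, and the two actions of $S$ agree. They are closed under tensor products. They are also closed under the duality $M^\vee=\Hom_A(M,A)$, which reflects the graph, because $A_{a+b}\subset A_a\otimes A_b$ is a Frobenius extension. We use three known facts.
\begin{itemize}
\item[(F1)] Over any field, the associativity, digon and square switch relations of MOY calculus lift to isomorphisms of the shifted bimodules (see \cite[Section 2]{HRW1}).
\item[(F2)] By these relations, the annular closure of any upward MOY graph is a linear combination of unions of concentric circles (\cite{QR}, see \cite[Section 1.1]{QRS}).
\item[(F3)] Over any field, the Rickard complexes are invertible and satisfy the braid relations up to homotopy (\cite{CK}, see \cite[Proposition 2.25]{HRW1}).
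\end{itemize}

For $m\ge1$ let $L_m=\sum x^{m+1}\dif/\dif x$. Then $\exp(\tau L_m)$ is the substitution
\begin{equation}\label{eq:flow}
x\mapsto g(x)=x(1-m\tau x^m)^{-1/m}\in\Z[1/m][x][[\tau]].
\end{equation}
A Soergel bimodule $M$ is \emph{equivariant} if it carries operators $L_m$ of degree $2m$ which satisfy the Leibniz rule and $[L_m,L_{m'}]=(m'-m)L_{m+m'}$, and such that each $L_m^j/j!$ preserves $M[1/m]$. By \eqref{eq:flow}, each $B_\Gamma$ is equivariant. Tensor products and duals inherit the structure. We write
\[
\theta_m(X,Y)=\sum_{x\in X,\,y\in Y}h_m(x,y),\qquad\mathrm{Res}(X,Y)=\prod_{x\in X,\,y\in Y}(x-y),
\]
so that $L_m\mathrm{Res}(X,Y)=\theta_m(X,Y)\mathrm{Res}(X,Y)$.

\subsection{Operators on Hochschild homology}

Write $\HH(M)$ for the Hochschild homology of an $(A,A)$-bimodule, and $\Omega_A=\HH(A)$ for the differential forms. Let $M$ and $M'$ be Soergel bimodules over $(A',A)$ and $(A,A')$. The trace isomorphism
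\begin{equation}\label{eq:trace}
\HH(M\otimes_AM')\cong\Tor^{A'\otimes A}(M,M')\cong\HH(M'\otimes_{A'}M)
\end{equation}
is linear over $\Tor^{S\otimes S}(S,S)=\Omega_S$. Any sign in the identification of $\Tor_1$ with $\Omega^1_S$ is absorbed by rescaling $\HH_j$ by $(-1)^j$.

\begin{lem}\label{lem:free}
Let $M$ be a Soergel $(A,A)$-bimodule. Then $\HH(M)$ is a finitely generated free $A$-module, and it commutes with base change to any field. The map $\Omega_S\otimes_S\HH_0(M)\to\HH(M)$ becomes bijective over $K$.
\end{lem}

\begin{proof}
Work first over a field $F$. Consider the graded dimensions of $\HH$ and of $\Tor_1^S(\HH,F)$ as functions of a graph. By \eqref{eq:trace} and (F1), they depend only on its annular closure and satisfy the MOY relations. For concentric circles $\HH=\Omega_A\otimes F$. By (F2), the first function is independent of $F$ and the second is zero. So $\HH$ is free over $S\otimes F$, and hence over $A\otimes F$ by the Auslander--Buchsbaum formula.

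The universal coefficient theorem for the Koszul complex now shows that $\HH(M)$ has no $\Z$-torsion and commutes with base change. It follows that $\Tor^A_1(\HH(M),\F_p)=0$ for all primes $p$, which gives freeness.

Finally, $M\otimes_SK$ is a module over $A\otimes_SA\otimes_SK$, a product of fields. Only the factor on which the two actions of $A$ agree contributes to $\HH$. On that factor the last claim is the Hochschild--Kostant--Rosenberg theorem, as $A\otimes_SK$ is separable over $K$.
\end{proof}

We may thus regard $\HH(M)$ as a lattice in
\begin{equation}\label{eq:lattice}
\Omega_K\otimes_S\HH_0(M)=\Omega_A\otimes_A\HH_0(M)\otimes_SK.
\end{equation}
Bimodule maps and trace isomorphisms act only on the factor $\HH_0$.

Put $\omega_j(X)=\sum_{x\in X}x^jdx$. The formula $de_i=\sum_j(-1)^je_{i-1-j}\omega_j$ shows that $z^j\mapsto\omega_j(X)$ identifies $A_a[z]/P_X$ with $\Omega^1_{A_a}$. The following operators act on \eqref{eq:lattice}.
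\begin{itemize}
\item For $j\ge0$, multiplication by $\omega_j=\sum_i\omega_j(X_i)\in\Omega^1_S$.
\item For $m\ge1$, the $A$-linear derivation $J_m$ of $\Omega_A$ with $J_m(dx)=x^mdx$. If $M$ is equivariant, also $L_m$, acting on forms by the Lie derivative.
\item For each $i$, the \emph{local operators} at $X_i$: multiplication by $A_{a_i}$, and contraction $\iota_\xi$ with a derivation $\xi$ of $A_{a_i}$.
\end{itemize}
Since $\iota_\xi(\omega_j)=\langle\xi,\omega_j(X_i)\rangle\in A_{a_i}$, \emph{the local operators at $X_i$ are determined by the action of $A_{a_i}$ on $\HH_0(M)$}.

For a series $\varphi(z)\in\Q[z][[\tau]]$, let $\Lambda(\varphi)$ be the $A$-linear multiplicative operator on forms with $dx\mapsto\varphi(x)dx$.

\begin{lem}\label{lem:lattice}
All the operators listed above preserve $\HH(M)$. If $\Bbbk\subset\Q$ is a subring and $\varphi\in\Bbbk[z][[\tau]]$, then the coefficients of $\Lambda(\varphi)$ preserve $\HH(M)\otimes\Bbbk$.
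\end{lem}

\begin{proof}
The $\omega_j$ come from the $\Omega_S$-module structure, the local operators are cap products with Hochschild cohomology, and $L_m$ acts on the bar complex. The operator $J_m$ is a coefficient of $\Lambda(1+\tau z^m)$, so only the last claim remains.

Extend scalars to $\Bbbk$. Since $\HH(M)$ is free, we may localize at a height one prime of $A$. The inclusion
\[
A\otimes_S\Omega^1_S=A[z]\big/\textstyle\prod_iP_{X_i}\longrightarrow\bigoplus_iA[z]/P_{X_i}=\Omega^1_A
\]
has determinant $\pm\prod_{i<j}\mathrm{Res}(X_i,X_j)$, which is squarefree. Its localized cokernel is therefore cyclic. So on $\Omega^1_A$ we can write $\varphi=\lambda+\psi$, where $\lambda$ is a scalar series and the coefficients of $\psi$ take values in $A\otimes_S\Omega^1_S$. Let $(\vartheta_i)$ be a basis of $\Omega_A^1$, with dual contractions $\iota_i$. On $j$-forms,
\[
\Lambda(\varphi)=\sum_{s\le j}\ \sum_{i_1<\dots<i_s}\lambda^{j-s}\,\psi(\vartheta_{i_1})\cdots\psi(\vartheta_{i_s})\,\iota_{i_s}\cdots\iota_{i_1},
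\]
and each factor preserves the localized lattice.
\end{proof}

\begin{defn}
Fix a finite family of colored marked points, with alphabets $X_i$. A \emph{marked complex} is a bounded complex of torsion-free abelian groups, with a $q$-grading and a bounded Hochschild grading, equipped with chain maps $\omega_j,L_m,J_m$ and local operators at each marked point. These must have the same supercommutators as on the forms of $\bigotimes_iA_{a_i}$, and the local operators at each point must obey the same relations as there. We write $\simeq$ for a zigzag of quasi-isomorphisms commuting with all the operators.

The \emph{twist} $\langle b,b'\rangle_X$ at a marked point $X$ replaces $L_m$ by $L_m+b\,\theta_m(X,X)$ and $J_m$ by $J_m+b'\ps_m(X)$. It preserves the supercommutators.
\end{defn}

Applying $\HH$ termwise to a bounded complex of equivariant Soergel bimodules gives a marked complex, for any family of marked strands. Repetitions are allowed. In \eqref{eq:trace} we may mark strands of both $A'$ and $A$, because their actions on $\HH_0$ commute.

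\subsection{Rickard complexes}\label{sec:rickard}

Consider a crossing with bottom alphabets $X_1,X_2$ of sizes $a,b$ and top alphabets $X_1',X_2'$ of sizes $b,a$. Let $\Gamma_j$ be the square whose right edge has label $j$. Let $\Delta_j$ be the Vandermonde determinant on that edge, and put $R_j=B_{\Gamma_j}\otimes_{A_j}\Delta_jA_j$. This bimodule is equivariant. Set
\[
T^+=(R_0\to R_1\to\dots\to R_{\min(a,b)}),\qquad T^-=(T^+)^\vee,
\]
with $R_0$ in degree $0$. The differential is the natural ring map $B_{\Gamma_j}\to B_{\Gamma_{j+1}}\otimes_{A_{j+1}}(A_j\otimes A_1)$, followed by antisymmetrization over $S_{j+1}/S_j$. Both steps commute with every $L_m$. Dividing by the $\Delta_j$ turns antisymmetrization into the Demazure operator. So, up to signs and a shift, $T^+$ is the Rickard complex of \cite[Section 3.6]{QRSW1}, and $L_1$ is the differential $\dif$ used there.

For a colored braid word $\gamma$, let $T_\gamma$ be the tensor product of these complexes. Let $\sigma\colon A'\to A$ be the isomorphism that follows the strands, and $A_\sigma$ the corresponding permutation bimodule. We record two properties.

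\begin{itemize}
\item[(R1)] Over $K$, the complex $T_\gamma$ is homotopy equivalent to $A_\sigma$. It is enough to treat $T^+$. Over $\overline K$, a point of its support is a pair of subsets $X_2,X_2'$ of a set of $a+b$ distinct roots. The fiber of $T^+$ is the augmented cochain complex of the simplex $X_2\cap X_2'$, which is acyclic unless $X_2\cap X'_2=\emptyset$. So the equivariant ring map $R_0\to A_\sigma$ is a quasi-isomorphism over $K$, where all the bimodules are semisimple.
\item[(R2)] The module $R_0^\vee$ is free of rank one over the ring $R_0=A'\otimes_SA$. A generator $\eta$ is given by the Frobenius trace, the sum over shuffles of $f/\mathrm{Res}(X_1',X_2')$. It has degree $-2ab$, and $L_m\eta=-\theta_m(X_1',X_2')\eta$. The composite $R_1^\vee\to R_0^\vee\to A_\sigma\eta$ is zero, because $\mathrm{Res}(X_2,X_2')$ kills $R_1^\vee$ and acts injectively on $A_\sigma$.
\end{itemize}

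\begin{lem}\label{lem:integral}
Over $\Z$, the equivariant maps $\mathrm{ev}\colon T_\gamma^\vee\otimes T_\gamma\to A$ and $\mathrm{coev}\colon A'\to T_\gamma\otimes T_\gamma^\vee$ are homotopy equivalences of complexes of bimodules, and the braid relations hold up to homotopy. The homotopies need not be equivariant.
\end{lem}

\begin{proof}
The space of bimodule maps $M\to M'$ is a shift of the top Hochschild homology of $M'\otimes M^\vee$. By Lemma \ref{lem:free} it is free over $\Z$ and commutes with base change. Hence a bounded complex of Soergel bimodules that is contractible over every field has an acyclic endomorphism complex, and is contractible. By (F3) this applies to the cones of $\mathrm{ev}$ and $\mathrm{coev}$.

For the two sides of a braid relation, the $\Hom$ complex in $q$-degree $0$ has one-dimensional cohomology, in degree $0$, over every field. Its integral cohomology is therefore $\Z$. A generator is an equivalence over every field, and hence over $\Z$.
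\end{proof}

\section{Braid diagram moves}\label{sec:moves}

\subsection{Sliding marked points}

\begin{lem}\label{lem:slide}
Let $T=T_\gamma$, and let $F$ be a bounded complex of equivariant Soergel $(A,A')$-bimodules. Let $Y=\HH(T\otimes F)=\HH(F\otimes T)$, marked at all top and bottom ends of $\gamma$. Let $Y^\sigma$ be the same complex, in which each top end acts by the operators at the bottom end of its strand. Then $Y\simeq Y^\sigma$. In particular, the two ends of a strand act in the same way on the cohomology of $Y$.
\end{lem}

\begin{proof}
For an equivariant Soergel $(A,A)$-bimodule $M$, let $Z(M)=\HH(T\otimes M\otimes T^\vee)$, marked at both ends of the first factor. By \eqref{eq:trace} and Lemma \ref{lem:integral}, evaluation gives a homotopy equivalence $Z(M)\to\HH(M)$, natural in $M$. It commutes with all operators except possibly those at the top ends.

By (R1), the top action of $A'$ and its bottom action through $\sigma$ are homotopic over $K$. So they agree on $\mH^0Z(M)\otimes_SK$, and the corresponding local operators agree there too. Since $\mH^0Z(M)\cong\HH(M)$ is torsion-free, they agree on $\mH^0Z(M)$. Thus
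\[
Z(M)\longleftarrow\tau_{\le0}Z(M)\longrightarrow\HH(M)
\]
are quasi-isomorphisms of marked complexes, natural in $M$, where the top ends act on $\HH(M)$ through $\sigma$. Apply this to the terms of $F\otimes T$ and take total complexes. We get $Z(F\otimes T)\simeq Y^\sigma$. Coevaluation gives $Y\simeq Z(F\otimes T)$.
\end{proof}

\subsection{Braid relations}

\begin{lem}\label{lem:braid}
If the words $\beta$ and $\beta'$ represent the same colored braid with matching ends, then $\HH(T_\beta)\simeq\HH(T_{\beta'})$, with all top ends marked.
\end{lem}

\begin{proof}
Distant crossings commute, and $\mathrm{ev}$ and $\mathrm{coev}$ cancel inverse crossings. For the positive third Reidemeister move, let $\phi$ be an equivalence from Lemma \ref{lem:integral}. The homotopy classes of maps form the module $A[\phi]$, so $L_m[\phi]=c_m[\phi]$ with $c_m\in A$. We claim that $c_m=0$.

The module $\mH^0(T^+)$ is the kernel of a map of free modules, and has rank one. So it is reflexive, and hence free. By (R1) it embeds equivariantly in $A_\sigma$, as the ideal generated by some $\rho_{a,b}(X_1,X_2)$. By flatness, $\mH^0$ of a product of positive crossings is the tensor product of these ideals. On both sides of the move it is the ideal generated by $\prod_{i<j}\rho_{a_i,a_j}(X_i,X_j)$. So $\mH^0(\phi)=\pm1$. This commutes with $L_m$, and the claim follows.

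Extend $\phi$ by identities to $T_\beta\to T_{\beta'}$, and let $\mathcal Z=\tau_{\le0}\Hom^\bullet(T_\beta,T_{\beta'})$. The map $\mathcal Z\to\mH^0\mathcal Z=A[\phi]\cong A$ is a quasi-isomorphism, and it is equivariant by the claim. Consider
\[
\HH(T_\beta)\longleftarrow\mathcal Z\otimes_A\HH(T_\beta)\longrightarrow\HH(T_{\beta'}),
\]
where the second map is evaluation. In the middle, $L_m$ acts by the Leibniz rule and the other operators act on the second factor. Both maps commute with all operators. The first is a quasi-isomorphism because $\HH(T_\beta)$ is free. So is the second, because its composite with $h\mapsto\phi\otimes h$ is $\HH(\phi)$.
\end{proof}

\subsection{Stabilization}

Let the last alphabet $X$ of $A$ have size $a$. Add a strand of color $a$ with alphabet $Y$. Put $\tilde A=A\otimes A_a$ and $\tilde M=M\otimes A_a$, and let $T^\pm$ cross the last two strands.

\begin{lem}\label{lem:stab}
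Let $C$ be a bounded complex of equivariant Soergel $(A,A)$-bimodules. With the top ends of the old strands marked,
\[
\HH(T^+\otimes\tilde C)\simeq(t\alpha)^aq^{2a^2}\,\HH(C)\langle1,1\rangle_X,\qquad
\HH(T^-\otimes\tilde C)\simeq q^{-2a^2}\,\HH(C)\langle-1,0\rangle_X .
\]
\end{lem}

\begin{proof}
Let $M$ be a term of $C$ and put $Z^\pm(M)=\HH(T^\pm\otimes\tilde M)$. The two right ends of the crossing act identically on $\HH_0$. By Lemma \ref{lem:slide}, the local operators at the top ends $X$ and $Y$ therefore agree on cohomology. In particular the cohomology is killed by the regular sequence $e_i(X)-e_i(Y)$, $1\le i\le a$. As $Z^\pm(M)$ is a complex of free $\tilde A$-modules of length $a$, it is a resolution of its top cohomology $U^\pm(M)$. It suffices to identify $U^\pm(M)$ with the shifted and twisted $\HH(M)$, naturally in $M$.

\emph{A surjection $f^+\colon\HH(M)\to U^+(M)$.} The top term of $Z^+(M)$ is $\HH(M)\otimes\Delta_a\Omega_{A_a}$. Let
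\[
\mathrm{vol}=\Delta_a\,de_1(Y)\cdots de_a(Y)=\pm\Delta_a^2\,dy_1\cdots dy_a,\qquad f^+(h)=[h\otimes\mathrm{vol}].
\]
The local operators at $Y$ generate $\Delta_a\Omega_{A_a}$ from $\mathrm{vol}$, and on $U^+(M)$ they agree with those at $X$. So $f^+$ is onto. It commutes with the local operators on the old strands. It commutes with $\omega_j$ because $\omega_j(Y)\mathrm{vol}=0$. The element $\mathrm{vol}$ has degree $(t\alpha)^aq^{2a^2}$, and
\[
L_m\mathrm{vol}=\theta_m(Y,Y)\mathrm{vol},\qquad J_m\mathrm{vol}=\ps_m(Y)\mathrm{vol}.
\]
This gives the stated shift and twist.

\emph{A surjection $f^-\colon U^-(M)\to\HH(M)$.} Identify $R_0^\vee$ with $R_0$ by means of $\eta$. Multiplication $R_0\to\tilde A$ gives the first map in
\[
\HH(R_0^\vee\otimes\tilde M)\longrightarrow\HH(M)\otimes\Omega_{A_a}\longrightarrow\HH(M).
\]
The second kills forms of positive degree in $Y$ and sets $Y=X$. By (R2), the composite commutes with all operators after the stated shift and twist.

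Let $\mathcal K$ be the Koszul DG algebra over $R_0$ on the differences of the top and bottom $e_i(Y)$. The composite is induced by the map $\mathcal K\to A$ that identifies all four alphabets of the crossing. On $R_0$ this map factors through $\tilde A_\sigma$, so by (R2) the composite descends to a map $f^-$ on $U^-(M)$. In $\mH_0(\mathcal K)$ the top and bottom polynomials $P_XP_Y$ agree, and so do the monic polynomials $P_Y$. Hence the top and bottom actions of $A$ agree there. The map $A\otimes A\to\mathcal K$ therefore extends to a map of DG algebras from the Koszul resolution of the diagonal. This splits $\mathcal K\to A$ in the derived category of bimodules, so $f^-$ is onto.

\emph{Both maps are bijective.} Up to shifts, the Koszul complex computing $\HH(M^\vee)$ is the $A$-dual of the one computing $\HH(M)$. By Lemma \ref{lem:free}, $\HH(M^\vee)$ is naturally dual to $\HH(M)$. In the same way $Z^-(M^\vee)$ is the $\tilde A$-dual of $Z^+(M)$. Thus, as $S$-modules,
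\[
U^-(M^\vee)\cong\mathrm{Ext}^a_{\tilde A}(U^+(M),\tilde A)\cong\Hom_A(U^+(M),A).
\]
This module is torsion-free, and taking ranks over $S$ gives
\[
\rk\HH(M)\ge\rk U^+(M)=\rk U^-(M^\vee)\ge\rk\HH(M^\vee)=\rk\HH(M).
\]
So $f^+$ for $M$ and $f^-$ for $M^\vee$ are surjections from torsion-free modules onto modules of the same rank. They are bijective. Every equivariant Soergel bimodule is the dual of another, and the proof is complete.
\end{proof}

\section{Main theorem}\label{sec:main}

\subsection{Construction}

Fix $N\ge1$. Let $L$ be the closure of a colored braid $\beta$. For a component $c$, let $s_c$ be its number of strands and $w_c$ its self-writhe. Then $\nu_c=(w_c+s_c-1)/2$ is an integer, because the strands of $c$ are permuted cyclically. Mark one top end $X_c$ on each component, and put $A_L=\bigotimes_cA_{a_c}$.

\begin{defn}
Let $\kappa=-(N-1)\sum_ca_c-2\sum_{c<c'}a_ca_{c'}\mathrm{lk}(c,c')$. The marked complex $\cC(\beta)$ is
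\[
q^\kappa\prod_c(t\alpha)^{-a_c\nu_c}q^{-2a_c^2w_c}\ \HH(T_\beta),
\]
twisted by $\langle-w_c,-\nu_c\rangle_{X_c}$ for every $c$. Its differential is denoted $d_t$.
\end{defn}

Let $\iota_c$ be contraction with $\sum_{x\in X_c}x^N\dif/\dif x$, and set
\[
\iota=\sum_c\iota_c,\qquad D_m=L_m+(N-m-1)J_m .
\]
From now on we multiply the odd operators by $(-1)^i$ in cohomological degree $i$, so that they anticommute with $d_t$. On forms we have $D_m(dx)=Nx^mdx$ and $\iota(dx)=x^N$. Hence
\begin{equation}\label{eq:comm}
\iota\omega_j+\omega_j\iota=\sum_c\ps_{N+j}(X_c),\qquad[D_m,\iota]=0,\qquad[D_m,\omega_j]=(N+j)\omega_{j+m}.
\end{equation}
As in Section \ref{sec:two}, we grade $(\cC(\beta),d_t+\iota)$ by setting $\alpha=t^{-1}q^{2N-2}$, and $(\cC(\beta),d_t+\omega_\ell)$ by setting $\alpha=tq^{-2\ell-2}$.

\subsection{Invariance}

\begin{prop}\label{prop:inv}
Up to $\simeq$, the marked complex $\cC(\beta)$ depends only on $L$. Its terms are free over $A_L$, and its $d_t$-cohomology is finitely generated over $A_L$.
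\end{prop}

\begin{proof}
Apply Lemma \ref{lem:slide} with $\gamma=\beta$ and $F=A$. In $Y$, the top and bottom ends in the same position act identically. Regard one marked point as a top end and the others as bottom ends. Passing to $Y^\sigma$ moves that point to the next strand of its component and fixes the others. So the choice of marked points is irrelevant.

Lemma \ref{lem:braid} gives the braid relations, and Lemma \ref{lem:slide} with $F=T_{\gamma'}$ gives the Markov move $\gamma\gamma'\leftrightarrow\gamma'\gamma$. A positive stabilization of $c$ changes $(w_c,\nu_c)$ by $(1,1)$, and a negative one by $(-1,0)$. The normalization therefore cancels the shifts and twists of Lemma \ref{lem:stab}. Markov's theorem gives invariance.

Freeness follows from Lemma \ref{lem:free}. The cohomology is finitely generated over $A$, and by Lemma \ref{lem:slide} all strands of a component act on it in the same way.
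\end{proof}

We write $\cC(L)$ from now on. Marked complexes are bounded and flat over $\Z$. So, by the finite filtration by Hochschild degree, an equivalence $\simeq$ remains a zigzag of quasi-isomorphisms for $d_t+\iota$ and for $d_t+\omega_\ell$, with any coefficients.

\begin{lem}\label{lem:finite}
\begin{enumerate}
\item The cohomology of $(\cC(L)\otimes\Q,d_t+\iota)$ is finite-dimensional.
\item Over any field, the cohomology of $(\cC(L),d_t+\omega_\ell)$ is finite-dimensional. It is zero if some $a_c>\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Both cohomologies are finitely generated over $A_L$ with scalars extended. By \eqref{eq:comm}, the first is killed by $\sum_c\ps_j(X_c)$ for all $j\ge N$. In characteristic zero these have only the origin as a common zero, by the Vandermonde determinant.

The second is killed by $\iota_\xi\omega_\ell+\omega_\ell\iota_\xi$ for every derivation $\xi$ of $A_{a_c}$. These elements include the coefficients of the remainder of $z^\ell$ modulo $P_{X_c}$, which vanish together only if $P_{X_c}$ is a power of $z$. If $a_c>\ell$, one of them is $1$.
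\end{proof}

\subsection{Relation to the colored Jones polynomial}

\begin{prop}\label{prop:euler}
The Euler characteristic of $(\cC(L),d_t+\iota)$ is $\Jones_N(L)$. The Euler characteristic of $(\cC(L),d_t+\omega_\ell)$ takes the value $\pm\prod_c\binom{\ell}{a_c}$ at $q=1$.
\end{prop}

\begin{proof}
We use the following description of the quantum invariants \cite[Section 1.1]{QRS}. Replace each positive crossing by $\sum_j(-q)^{-j}\Gamma_j$ and each negative crossing by the inverse. Reduce to circles by (F2). Giving a circle of color $a$ the value $\qbin{N+a-1}{a}$ yields the framed $\mathrm{Sym}$-colored $\mathfrak{gl}_N$ invariant, in which a positive curl contributes $q^{a(a+N-1)}$. Giving it the value $\qbin{\ell}{a}$ yields the $\Lambda$-colored $\mathfrak{gl}_\ell$ invariant, up to a signed power of $q$ and the choice of $q$ or $q^{-1}$.

The complex $q^{-ab}T^+$ has class $\sum_j(-q)^{-j}\Gamma_j$. The Hilbert series of $\HH(A_a)$ is $\prod_{i=1}^a(1+\alpha q^{2i})/(1-q^{2i})$. At $\alpha=-q^{2N-2}$ it equals $q^{a(N-1)}\qbin{N+a-1}{a}$. So $\Jones_N(L)$ is the Euler characteristic of $\HH(T_\beta)$ multiplied by $q$ to the power
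\[
-(N-1)\sum_cs_ca_c-\sum_cw_ca_c^2-2\sum_{c<c'}a_ca_{c'}\mathrm{lk}(c,c')-\sum_cw_ca_c(a_c+N-1).
\]
Since $t\alpha=q^{2N-2}$, this is the shift in the definition of $\cC(\beta)$.

At $\alpha=-q^{-2\ell-2}$ the Hilbert series equals $(-q^{-\ell-1})^a\qbin{\ell}{a}$. We then get the $\Lambda$-colored invariant up to a signed power of $q$. Its value at $q=1$ is, up to sign, the product of the dimensions of the colors.
\end{proof}

\subsection{Level--rank duality}

Let $n\geq 2$, $1\le N\le n$ and $\ell=n-N$, and suppose that all $a_c<n$. Put
\[
B=A_L\otimes\Q,\qquad W=\sum_c\ps_n(X_c),\qquad Q_L=B/(W),\qquad\omega=\omega_\ell .
\]
By \eqref{eq:comm}, $C=\cC(\beta)\otimes\Q$ satisfies \eqref{eq:clifford}, where $C_j$ is the part of Hochschild degree $j$. Section \ref{sec:two} gives complexes $\bS$ and $\bE$ over $Q_L$. They have finite-dimensional cohomology by Lemma \ref{lem:finite}. The ring $Q_L$ is the quotient of $Q_I$ by the $e_j(X_c)$ with $j>a_c$.

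\begin{defn}
The object $\bS_{N,n}(L)$ is the image of $\bS$ in $\cO_n(I)$.
\end{defn}

Let $\KR_\ell(\beta)$ be the cokernel of $\omega$ in the top Hochschild degree of $C$. On each term of $C$, the map $\omega$ defines a complex of free $A\otimes\Q$-modules of length $k$. Its cohomology is finite-dimensional, by the proof of Lemma \ref{lem:finite} applied to every strand. By the acyclicity lemma, the projection $\bE\to\KR_\ell(\beta)$ is a quasi-isomorphism. It kills the image of $\iota$, so it is $B[\epsilon]$-linear with $\epsilon$ acting by zero on the target. Thus $\bE$ is represented by $\KR_\ell(\beta)$, a bounded complex of finite-dimensional $Q_L$-modules.

Now $\omega$ is multiplication by $d\ps_{\ell+1}/(\ell+1)$, which is Rasmussen's differential. So $\KR_\ell(\beta)$ is the colored $\mathfrak{gl}_\ell$ Khovanov--Rozansky complex with its base point action, up to grading and mirror conventions \cite{Ras,Wed}.

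\begin{thm}\label{thm:main}
The isomorphism class of $\bS_{N,n}(L)$ in $\cO_n(I)$ depends only on $L$. Moreover:
\begin{enumerate}
\item Its class in $\Z[q^{\pm1}]/\Phi_n(q^2)$ is $\Jones_N(L)$.
\item $\bS_{N,n}(L)\cong\KR_{n-N}(\beta)$.
\item $\bS_{N,n}(L)=0$ if and only if some $a_c>n-N$.
\item $\bS_{N,n}(L\sqcup L')\cong\bS_{N,n}(L)\boxtimes\bS_{N,n}(L')$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{prop:inv} gives zigzags of quasi-isomorphisms of DG modules over $B[\epsilon]$, which proves invariance. Part (1) follows from Propositions \ref{prop:K0} and \ref{prop:euler}.

Each $(C_j,d_t)$ is a bounded complex of free $B$-modules with finitely generated cohomology. It is perfect because $B$ is regular, and so $C_j\otimes_BQ_L$ is perfect over $Q_L$. The two maps of Lemma \ref{lem:two}(2) therefore have perfect cones. These cones have finite-dimensional cohomology, and they remain perfect over $Q_I$ by Lemma \ref{lem:nagata}. Hence $\bS\cong\bE$ in $\cO_n(I)$, which is (2).

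If some $a_c>\ell$, then $\bE=0$ by Lemma \ref{lem:finite}, and so $\bS_{N,n}(L)=0$. Suppose that all $a_c\le\ell$. Then $(C,d_t+\omega)$ is not acyclic, by Proposition \ref{prop:euler}. By the graded Nakayama lemma, neither is $(C\otimes_B\Q,d_t+\omega)$. The map $\iota$ is zero on $C\otimes_B\Q$, because its coefficients $\ps_{N+j}(X_c)$ have positive degree. So
\[
\bT\otimes_{Q_L}\Q=\big((C\otimes_B\Q)[u^{\pm1}],\ d_t+u\omega\big)
\]
has nonzero cohomology in arbitrarily negative degrees. In very negative degrees it agrees with $\bT_{i\le0}\otimes_{Q_L}\Q$, which computes $\bS\otimes^{\mathbf L}_{Q_L}\Q$ by Lemma \ref{lem:two}(1). Thus $\bS$ is not perfect over $Q_L$, and by Lemma \ref{lem:nagata} it is not perfect over $Q_I$. This proves (3).

For a split union, $\cC(L\sqcup L')=\cC(L)\otimes\cC(L')$, and $d_t,\iota,\omega$ act by the Leibniz rule. This is restriction along $\epsilon\mapsto\epsilon+\epsilon'$, which proves (4).
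\end{proof}

For $a<n$, the quantum dimension $\qbin{N+a-1}{a}$ vanishes at $\zeta$ exactly when $a>n-N$. So (3) is the statement in the introduction.

\subsection{\texorpdfstring{$p$}{p}-Complexes}

Now let $N\ge1$ and the colors be arbitrary. Write $n=p^rm$ with $r\ge1$ and $p\nmid m$. Let $H=\F_p[\dif]/(\dif^p)$ with $\deg\dif=2n/p$. Its graded stable category has Grothendieck ring $\Z[q^{\pm1}]/\Phi_p(q^{2n/p})$ (see \cite{Kho,LQ}), and $q\mapsto\zeta$ is defined on this ring. The \emph{slash cohomology} of a finite-dimensional $H$-module is what remains after removing its free summands.

Let $\mH_N(L)$ be the cohomology of $(\cC(L),d_t+\iota)$ modulo torsion.

\begin{thm}\label{thm:allcolors}
The operator $\dif=D_m^{p^{r-1}}/(p^{r-1})!$ makes $\mH_N(L)\otimes\F_p$ a finite-dimensional bigraded $H$-module. This module depends only on $L$, and its slash cohomology has Euler characteristic $\Jones_N(L)$ in $\Z[q^{\pm1}]/\Phi_p(q^{2n/p})$.
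\end{thm}

\begin{proof}
The group $\mH_N(L)$ is finitely generated in each bidegree, and has finite rank by Lemma \ref{lem:finite}. By \eqref{eq:comm} it carries $D_m$, and the pair is an invariant by Proposition \ref{prop:inv}.

Let $g$ be as in \eqref{eq:flow} and put $\varphi(z)=(g(z)/z)^{N-m-1}$. Write $L_m^0$ for the operator before twisting. On $\cC(\beta)$ we have
\[
\exp(\tau D_m)=\prod_c\Big(\prod_{x,y\in X_c}\frac{g(x)-g(y)}{x-y}\Big)^{-w_c}\Big(\prod_{x\in X_c}\varphi(x)\Big)^{-\nu_c}\cdot\Lambda(\varphi)\exp(\tau L^0_m),
\]
where the quotient means $g'(x)$ when $x=y$. Indeed, both sides are one-parameter groups with the same derivative at $\tau=0$. The coefficients of each factor preserve $\cC(\beta)[1/m]$. For $\Lambda(\varphi)$ this is Lemma \ref{lem:lattice}, and for $\exp(\tau L_m^0)$ it holds on the bar complex.

So every $D_m^j/j!$ acts on $\mH_N(L)[1/m]$. As this group is torsion-free, these operators are determined by $D_m$ and are invariants. Now $\dif^p$ is $(p^r)!/(p^{r-1}!)^p$ times such an operator, and this integer is divisible by $p$. The Euler characteristic is given by Proposition \ref{prop:euler}.
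\end{proof}

\begin{rem}\label{rem:compare}
The Cautis differential $d_C$ of \cite{Cau,RW,QRSW1} is contraction with $\sum x^N\dif/\dif x$ on all strands. Mark every strand and slide the marks to the points $X_c$, as in Proposition \ref{prop:inv}. This shows that, up to a $q$-shift and the twists, $(\HH(T_\beta),d_t+d_C)$ is equivariantly quasi-isomorphic to
\begin{equation}\label{eq:weights}
\Big(\cC(L),\ d_t+\sum_cs_c\,\iota_c\Big).
\end{equation}
If all $s_c$ equal the same number $s$ prime to $p$, then rescaling Hochschild degree $j$ by $s^j$ turns this into our complex over $\Z[1/s]$. Every link has such braids. For $N=2$ we have $D_1=L_1$. So for $N=2$ and $n=p$, Theorem \ref{thm:allcolors} recovers the construction of \cite{QRSW1} on these braids, with the framing twists removed.
\end{rem}

For prime $n$, level--rank duality can be seen on $p$-complexes after a deformation. Let $\Bbbk=\overline{\F}_p$, choose $\lambda\in\Bbbk$ with $\lambda^p-\lambda=1$, and put
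\[
\dif_\lambda=D_1+\lambda\sum_ce_1(X_c).
\]
For $N=2$ this is the differential of \cite{QRSW1} with a green dot of multiplicity $\lambda$ added on each component.

\begin{prop}\label{prop:green}
Let $n=p\ge N$, $\ell=p-N$, and let all colors be less than $p$. The operator $\dif_\lambda$ makes $(\cC(L)\otimes\Bbbk,d_t+\iota)$ and $(\cC(L)\otimes\Bbbk,d_t+\omega_\ell)$ link invariants in the derived category of $\Bbbk[\dif]/(\dif^p)$. They are isomorphic modulo bounded complexes of free modules. The second has finite-dimensional cohomology, has class $\Jones_N(L)$ modulo $\Phi_p(q^2)$, and is zero if some $a_c>p-N$.
\end{prop}

\begin{proof}
By \eqref{eq:comm}, $\dif_\lambda$ commutes with $d_t$, $\iota$ and $\omega_\ell$ in characteristic $p$. Put $e=\sum_ce_1(X_c)$ and $W=\sum_c\ps_p(X_c)$. We have $D_1^p=0$ by the previous proof, $e^p=W$, and $L_1^{p-1}(e)=(p-1)!\,W=-W$. Jacobson's formula gives
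\[
\dif_\lambda^p=D_1^p+\lambda^pe^p+\lambda L_1^{p-1}(e)=W.
\]
In particular $\dif_\lambda$ is injective, so $\cC(\beta)\otimes\Bbbk$ is graded free over $B=\Bbbk[\dif_\lambda]$. Apply Lemma \ref{lem:two} to this $B$, together with Proposition \ref{prop:inv} and Lemma \ref{lem:finite}. The Euler characteristic does not depend on the field, so the class is given by Theorem \ref{thm:main}(1) and (2).
\end{proof}

\section{Example: a Hopf link}\label{sec:hopf}

\subsection{The complex}

Let $\beta=\sigma_1^2$ with both colors $1$. Put $A=\Z[x,y]$ and $R=A\otimes_SA$. As a complex of bimodules, $T_\beta$ is homotopy equivalent to
\[
q^2R\xrightarrow{x\otimes1-1\otimes x}R\longrightarrow A.
\]
We have $\HH(R)=A\otimes_S\Omega_S$. On Hochschild homology the first map is zero. The second is the inclusion into $\Omega_A$, with cokernel $\Z[y]\,dy\oplus\Z[y]\,dx\,dy$. So for a positive integer $s$, the cohomology of $d_t+\iota_1+s\iota_2$ is, up to $q$-shifts,
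\[
M_s=A/(x^N+sy^N,\ x^{N+1}+sy^{N+1})\ \text{ in degree }0,\qquad A/(x-y,\ (1+s)y^N)\ \text{ in degree }1.
\]

Take $N=2$, $s=1$ and rational coefficients. For $n=2$ the two modules are $Q_L/(x^3+y^3)$ and $Q_L/(x-y)$. Both are perfect, as Theorem \ref{thm:main}(3) predicts. For $n=3$ the first is still perfect. The second is the quotient of the perfect module $Q_L/(x-y)=\Q[y]/(y^3)$ by its socle. So $\bS_{2,3}(L)$ is a shift of $\Q$, the $\mathfrak{gl}_1$ homology of $L$, as Theorem \ref{thm:main}(2) predicts.

\subsection{Why marked points are needed}

Let $N=2$ and $p\ge5$. The braids $\sigma_1^2$ and $\sigma_3\sigma_2^{-1}\sigma_1^2$ both close to the Hopf link with zero framings. Their strand numbers are $(1,1)$ and $(1,3)$. By \eqref{eq:weights}, the $H$-modules assigned to them in \cite{QRSW1} are, in cohomological degree $0$, the reductions of $M_1$ and $M_3$ modulo torsion and modulo $p$.

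We compute $\dif=L_1$ on $M_s$. Both maps from $\HH_0(R\otimes_AR)=R$ to $\HH_0(R)=A$ are multiplication, so $M_s$ is generated by $x\otimes1-1\otimes x$. On this element $1\otimes x$ acts as $y$. Writing $1$ for the generator, we get $\dif(1)=x+y$ and $\dif^3(1)=6h_3(x,y)$.

For $s\in\{1,3\}$, the module $M_s[1/6]$ is free with basis $1,x,y,xy,y^2,y^3$. In it $xy^2=y^3$ and $x^3=x^2y=-sy^3$. Therefore
\[
\dif^3(1)=12(1-s)\,y^3 .
\]
Thus $\dif^3=0$ on $M_1\otimes\F_p$, while $\dif^3\ne0$ on $M_3\otimes\F_p$. Neither module has a free summand, since $\dif^4=0$. The two slash cohomologies are not isomorphic.

\subsection{Large colors}

Finally we check that the differential of Theorem \ref{thm:allcolors} produces free summands for all $N$, $n$ and $p$. Take the negative Hopf link with alphabets $X$ and $y$, of sizes $a=2n$ and $1$.

The top term of $(\cC(\beta),d_t+\iota)$ is $\HH_0(R_0^\vee\otimes R_0^\vee)$. By (R2) it maps onto $A$, twisted by $-2\theta_m(X,y)$, and this map kills the image of $d_t$. By \eqref{eq:trace}, $\HH(R_0^\vee\otimes R_0^\vee)$ is generated over $\Omega_S$ by $\HH_0$. So the image of $\iota$ is sent into the ideal generated by the elements of $S$ of positive degree. Hence $\mH_N(L)$ maps equivariantly onto the quotient $\Z[y]/(y^{a+1})$ of $A$ by this ideal.

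There $\theta_m(X,y)=(a-m)y^m$, so $D_my^i=(i-2a+2m)y^{i+m}$ and
\[
\frac{D_m^j}{j!}\,y^{n-m}=m^j\binom{j-3p^r}{j}y^{n-m+jm}.
\]
For $j=p^r-p^{r-1}$ this is nonzero modulo $p$, and $\dif^{p-1}$ is a unit multiple of $D_m^j/j!$. So $\dif^{p-1}\neq0$, and $\mH_N(L)\otimes\F_p$ has a free summand.

\end{document}
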